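# Equipartitions of mass assignments into almost congruent pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grünbaum–Hadwiger–Ramos problem for mass assignments asks for a subspace $L\in G_\ell(\mathbb R^d)$ and $k$ hyperplanes in $L$ that cut each of $j$ assigned masses into $2^k$ pieces of equal size. We prove that the pieces can also be made mirror images of one another, up to an error $\varepsilon$ on every semialgebraic set of bounded complexity. This holds for arbitrary mass assignments, and the dimension required is $j\,\varepsilon^{-2\ell/(\ell+1)}$, up to logarithmic factors in both directions. We also show that for general families of test sets of Vapnik–Chervonenkis dimension $3$ no dimension suffices. The same construction shows that neither the $\mathbb Z_2$-index nor the spherical dimension of a set system is bounded in terms of its VC dimension, which answers two open questions.

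## 1. Introduction and statement of main results

This paper starts from the equipartition theorem for mass assignments of Blagojević, Calles Loperena, Crabb & Dimitrijević Blagojević [5], and asks how far the pieces of an equipartition can be made to agree in shape as well as in size. We begin with the terminology.

A *mass* on a Euclidean space is a Borel probability measure for which every affine hyperplane is a null set. A *mass assignment* $\mu$ on the Grassmann manifold $G_\ell(\mathbb R^d)$ selects a mass $\mu^L$ on each $\ell$-dimensional linear subspace $L$, continuously for the weak topology. An arrangement of $k$ hyperplanes *equiparts* a mass if each of its $2^k$ orthants has measure $2^{-k}$. A set is *semialgebraic of complexity at most $s$* if it is a Boolean combination of at most $s$ sets $\{P>0\}$, where the $P$ are polynomials of degree at most $s$. Throughout,
$$\kappa:=\frac{2\ell}{\ell+1}.$$

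### 1.1. Pieces of equal size

Mani-Levitska, Vrećica & Živaljević [22] proved that any $j$ masses in $\mathbb R^d$ are equiparted by $k$ hyperplanes when $d\ge j+(2^{k-1}-1)2^{\lfloor\log_2 j\rfloor}$. Ramos's conjectured formula for the least such $d$ was recently disproved by Soberón [26] and Frick [15].

Schnider [25] introduced mass assignments and treated one hyperplane. In [5] the bound above was extended to $j$ mass assignments on $G_\ell(\mathbb R^d)$ for every $\ell\geq k$, and Blagojević & Crabb [6] extended it to vector bundles. Each of these theorems balances finitely many sets.

### 1.2. Almost congruent pieces

Take $k$ pairwise orthogonal linear hyperplanes in $L$. Their reflections generate a group $G\cong\mathbb Z_2^k$ which permutes the orthants simply transitively. These reflections carry the pieces of $\mu^L$ onto one another exactly when $\mu^L(R)=\mu^L(gR)$ for all $g\in G$ and all Borel sets $R$. That is too much to ask, so we allow an error and restrict the test sets $R$.

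**Main Problem.** *For which infinite families of test sets can any $j$ mass assignments be equiparted, in a suitable subspace, so that $|\mu_i^L(R)-\mu_i^L(gR)|\le\varepsilon$ for all test sets at once? How large must $d$ be?*

The bound on $d$ is not allowed to depend on the assignments. This is the difficulty, because a mass assignment may concentrate anywhere and at arbitrarily small scales.

**Theorem 1.1.** *Let $1\le k\le \ell$ and $s\ge1$. There is a constant $C=C(\ell,s)$ with the following property. Let $0<\varepsilon\le\frac12$, $j\ge1$ and*
$$d\ \ge\ C\,j\,\varepsilon^{-\kappa}\log^{C}(2/\varepsilon).$$
*For any mass assignments $\mu_1,\dots,\mu_j$ on $G_\ell(\mathbb R^d)$ there are a subspace $L$ and $k$ pairwise orthogonal linear hyperplanes in $L$, with reflection group $G$, such that for every $i$:*

1. *the hyperplanes equipart $\mu_i^L$, and*
2. *$|\mu_i^L(R)-\mu_i^L(gR)|\le\varepsilon$ for every $g\in G$ and every semialgebraic $R\subseteq L$ of complexity at most $s$ for which $\partial R$ and $g\,\partial R$ are $\mu_i^L$-null.*

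The condition on boundaries is automatic if $R$ is a polyhedron or the masses are absolutely continuous. The exponent $\kappa$ is optimal, already for one hyperplane and half-spaces as test sets.

**Theorem 1.2.** *For every $\ell\ge1$ there is $c>0$ with the following property. If $0<\varepsilon\le c$ and*
$$\ell\le d\le c\,j\,\varepsilon^{-\kappa}/\log^2(j/\varepsilon),$$
*then there are $j$ absolutely continuous mass assignments on $G_\ell(\mathbb R^d)$ such that, for every $L$ and every reflection $g$ in a linear hyperplane of $L$, some index $i$ and some half-space $R$ satisfy $|\mu_i^L(R)-\mu_i^L(gR)|>\varepsilon$.*

Taking $k=\ell$, $s=1$ and $g=-\mathrm{id}$ in Theorem 1.1 gives a center transversal theorem.

**Corollary 1.3.** *If $d\ge Cj\varepsilon^{-\kappa}\log^C(2/\varepsilon)$ with $C=C(\ell,1)$, then for any $j$ mass assignments on $G_\ell(\mathbb R^d)$ there is a subspace $L$ in which every closed half-space containing the origin has measure at least $\frac12-\varepsilon$ for each of them.*

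For mass assignments, Antolín Camarena & Calles Loperena [2], following [7], obtained an improved Rado depth, which is of order $1/\ell$, in smaller dimension. We do not claim that the exponent in Corollary 1.3 is optimal.

Theorem 1.1 rests on a statement that does not mention Grassmann manifolds. Let $\mathcal N$ be the set of signed Borel measures on $\mathbb R^\ell$ of total variation at most $1$, with the total variation metric. With $\operatorname{sgn}0=0$, put
$$\|\nu\|_D:=\sup_{\deg P\le D}\Big|\int\operatorname{sgn}P\,d\nu\Big|.$$

**Theorem 1.4.** *For $\ell,D\ge1$ there is $C=C(\ell,D)$ such that for every $0<\varepsilon\le\frac12$ there is a continuous odd map $\Phi\colon\mathcal N\to\mathbb R^r$, with $r\le C\varepsilon^{-\kappa}\log^C(2/\varepsilon)$, for which $\Phi(\nu)=0$ implies $\|\nu\|_D<\varepsilon$.*

So a bounded number of odd equations controls infinitely many test sets. The map cannot be linear: a bounded linear map nearly identifies some two point masses, although a half-space separates them.

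In sampling and discrepancy theory, bounded VC dimension is the standard hypothesis under which an infinite family behaves like a finite one. Here it does not suffice, even for $\ell=k=j=1$.

**Theorem 1.5.** *There is a family $\mathcal R$ of finite unions of intervals in $\mathbb R$, of VC dimension at most $3$, with the following property. For every $d$ there is an absolutely continuous mass assignment $\mu$ on $G_1(\mathbb R^d)$ such that, for every line $L$ and either isometric identification of $L$ with $\mathbb R$, some $R\in\mathcal R$ has $\mu^L(R)=1$ and $\mu^L(-R)=0$.*

The construction has consequences outside mass partitions. Let $\mathcal H\subseteq\{\pm1\}^X$ with $X$ finite.

- The *sign complex* of $\mathcal H$ [17] has vertex set $X\times\{\pm1\}$. Its simplices are the subsets of the graphs of the functions $\pm h$, $h\in\mathcal H$.
- The *$\mathbb Z_2$-index* of $\mathcal H$ is the least $n$ for which this complex has an odd map to $S^n$.
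- The *spherical dimension* of $\mathcal H$ [9] is the largest $n$ for which $S^n$ has an odd map into the subcomplex of simplices $\sigma$ such that both $\sigma$ and $-\sigma$ lie in graphs of members of $\mathcal H$.

Chornomaz, Moran & Waknine [9] asked whether the spherical dimension is bounded by a function of the VC dimension. Blondal, Hatami, Hatami, Lalov & Tretiak [8, Problem 1.18] asked the same for the index. Both answers are negative.

**Theorem 1.6.** *For every $n$ there is a finite class of VC dimension at most $2$ and $\mathbb Z_2$-index at least $n$. There is also a finite class of VC dimension at most $3$ and spherical dimension at least $n$.*

### 1.3. Earlier work and limitations

The closest relatives of Theorem 1.1 are Klartag's nearly radial marginals [20] and the Dvoretzky type theorems of Dol'nikov & Karasev [13]. The former concern projections of a measure, and the latter concern polynomials, which form a finite-dimensional space. Frick, Hosseini, Myzelev, Narnapatti & Vasileuski [16] bound the index of a finite set system polylogarithmically in its size. They also show that VC dimension does not bound the index of *partial* classes, whereas Theorem 1.6 concerns total classes.

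Several ideas below are borrowed:

- Lemma 3.1 adapts the halving algorithm of online learning [21].
- The random projection of a net in Section 5.1 is used for manifold widths in [10].
- Section 5.3 uses Alexander's energy method [1].
- Section 4 uses a combinatorial form of the reflection constructions of Davis [12] and Danzer [11], and kills homology in the spirit of Kan & Thurston [19].

We do not determine the exact admissible $4$-tuples of [5]. A logarithmic gap remains between Theorems 1.1 and 1.2, and our constants grow quickly with $\ell$ and $s$.

## 2. From almost congruent pieces to a Borsuk–Ulam type question

Let $G=\mathbb Z_2^k$ act on $\mathbb R^\ell$ by changing the signs of the first $k$ coordinates. For a linear isometric embedding $u\colon\mathbb R^\ell\to\mathbb R^d$ and a mass assignment $\mu$, write $\mu^u(A):=\mu^{u(\mathbb R^\ell)}(u(A))$. Then
$$\mu^{ug}(A)=\mu^u(gA)\qquad(g\in G).\tag{2.1}$$
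Fix a continuous odd map $\Phi\colon\mathcal N\to\mathbb R^r$. Put $n=j(r+1)$ and assume $d\ge\ell+(2^k-1)n$.

### 2.1. The configuration space

Choose pairwise orthogonal subspaces $E_1,\dots,E_k\subseteq\mathbb R^d$ with $\dim E_a=2^{a-1}n+1$, and orthonormal vectors $v_{k+1},\dots,v_\ell$ orthogonal to all of them. The configuration space is
$$\mathcal C=S(E_1)\times\dots\times S(E_k).$$
We identify $(v_1,\dots,v_k)\in\mathcal C$ with the embedding $u$ whose columns are $v_1,\dots,v_\ell$.

### 2.2. The test space and the test map

For a character $\omega\colon G\to\{\pm1\}$, let $V_\omega$ be the corresponding real line. The test space is $U_k^{\oplus n}$, where $U_k=\bigoplus_{\omega\ne1}V_\omega$.

Let $u\mapsto\mu_i^u$, $1\le i\le j$, be families of masses on $\mathbb R^\ell$ that satisfy (2.1) and are continuous in total variation. Define $\nu_{i,\omega}^u\in\mathcal N$ by
$$\nu_{i,\omega}^u(A)=2^{-k}\sum_{g\in G}\omega(g)\,\mu_i^u(gA).$$
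Then
$$\nu^{ug}_{i,\omega}=\omega(g)\,\nu^u_{i,\omega}\qquad\text{and}\qquad \mu_i^u(gA)=\sum_\omega\omega(g)\,\nu^u_{i,\omega}(A).\tag{2.2}$$
Let $O$ be the orthant in which the first $k$ coordinates are nonnegative. Since $\Phi$ is odd, the test map
$$\mathcal C\longrightarrow U_k^{\oplus n},\qquad u\longmapsto\big(\Phi(\nu^u_{i,\omega}),\ \nu^u_{i,\omega}(O)\big)_{1\le i\le j,\ \omega\ne1}$$
is $G$-equivariant.

**Theorem 2.1.** *There is $u\in\mathcal C$ such that the first $k$ coordinate hyperplanes equipart every $\mu_i^u$, and $\Phi(\nu^u_{i,\omega})=0$ for all $i$ and all $\omega\neq1$.*

*Proof.* We use the Fadell–Husseini index [14] in $H^*(\mathrm BG;\mathbb F_2)=\mathbb F_2[x_1,\dots,x_k]$, as in [22] and [5]. The index of $\mathcal C$ is the ideal $\langle x_a^{2^{a-1}n+1}:1\le a\le k\rangle$. The index of $S(U_k^{\oplus n})$ is generated by the $n$-th power of the product of all nonzero linear forms.

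In the lexicographic order with $x_k>\dots>x_1$, this power has leading monomial $\prod_a x_a^{2^{a-1}n}$. So it does not lie in the index of $\mathcal C$, and the test map has a zero. At a zero, (2.2) shows that $\mu_i^u(gO)$ does not depend on $g$. ∎

## 3. Finitely many coordinates for the space of signed measures

Fix $\ell$ and $D$. In this section $C$ denotes constants depending only on them. Choose a basis $\phi_1,\dots,\phi_m$ of the space $\mathcal P$ of polynomials of degree at most $D$. Put $\mathcal P_i=\operatorname{span}(\phi_1,\dots,\phi_i)$, so that $\mathcal P_0=\{0\}$.

A *pair* $(\nu,p)$ consists of a measure $p$ of total mass at most $1$ and a signed measure $\nu$ with $|\nu|\le p$. Define
$$\langle P,Q\rangle=\int\operatorname{sgn}(PQ)\,dp,\qquad \rho(P,P')=\int|\operatorname{sgn}P-\operatorname{sgn}P'|\,dp,\qquad f_\nu(P)=\int\operatorname{sgn}P\,d\nu .$$
The function $f_\nu$ is $1$-Lipschitz for the pseudometric $\rho$, and so is $\langle\cdot,\cdot\rangle$ in each variable. On tuples of polynomials, $\rho$ means the maximum over the entries.

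### 3.1. Tools

We use three standard results.

**(T1)** For every $p$ and $0<\alpha\le1$, the space $\mathcal P$ is covered by at most $(2/\alpha)^{C_0}$ sets of $\rho$-diameter less than $\alpha$, where $C_0$ depends only on $m$. This is the packing bound for VC classes [18], applied to the sets $\{P>0\}$ and $\{P<0\}$.

**(T2)** Any $M$ real polynomials of degree at most $\Delta$ in $n$ variables realize at most $(cM\Delta)^n$ sign vectors in $\{-1,0,1\}^M$, with $c$ absolute [24].

**(T3)** For every probability measure $q$ on $\mathbb R^\ell$ and $0<\delta\le\frac12$, there is a multiset of at most $C\delta^{-\kappa}\log^2(2/\delta)$ points whose normalized counting measure $\hat q$ satisfies $\|q-\hat q\|_{2D}\le\delta$. For finitely supported uniform $q$, this is the theorem of Matoušek, Welzl & Wernisch [23] for set systems with dual shatter function $O(M^\ell)$, which applies by (T2). The general case follows by first taking a large random sample.

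The geometric input is the following identity. Suppose that the $\phi_i$-coefficients of $P,P'\in\mathcal P_i$ have the same sign in $\{-1,0,1\}$. Then there is $Q\in\mathcal P_{i-1}$ with
$$\langle P,Q\rangle-\langle P',Q\rangle=\rho(P,P').\tag{3.1}$$
To see this, rescale $P'$ by a positive constant so that the two coefficients agree, and take $Q=P-P'$. Since $\operatorname{sgn}$ is monotone, $(\operatorname{sgn}P-\operatorname{sgn}P')\operatorname{sgn}Q=|\operatorname{sgn}P-\operatorname{sgn}P'|$ at every point.

### 3.2. Eliminating one basis polynomial

Fix $1\le i\le m$, an integer $t\ge1$ and $0<\alpha\le1$. Put
$$T=\lceil C_0t\log_2(2/\alpha)\rceil+1,\qquad\Theta=\{1-n\alpha/8:n=0,1,2,\dots\}\cap[-1,1].$$
A *label* is an element
$$\lambda=(\sigma;\,a_1,\dots,a_T;\,\theta_1,\dots,\theta_T)\in\{-1,0,1\}^t\times\{1,\dots,t\}^T\times\Theta^T .$$
The set of labels does not depend on the pair.

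Let $Y_\sigma\subseteq\mathcal P_i^t$ consist of the tuples whose $\phi_i$-coefficients have sign vector $\sigma$. For $\mathbf P\in Y_\sigma$ and $\mathbf Q\in\mathcal P_{i-1}^T$, define the penalty
$$\pi(\mathbf P,\mathbf Q)=\max_{1\le h\le T}\big(\langle P_{a_h},Q_h\rangle-\theta_h\big)_+ .$$
For a bounded function $f\colon\mathcal P_i^t\to\mathbb R$, define a bounded function on $\mathcal P_{i-1}^T$ by
$$(\mathsf E_\lambda f)(\mathbf Q)=\tfrac12\sup_{\mathbf P\in Y_\sigma}\big(f(\mathbf P)-\pi(\mathbf P,\mathbf Q)\big)-\tfrac12\sup_{\mathbf P\in Y_\sigma}\big(-f(\mathbf P)-\pi(\mathbf P,\mathbf Q)\big).$$
Three properties are immediate:

- **(E1)** $\mathsf E_\lambda(-f)=-\mathsf E_\lambda f$.
- **(E2)** $\mathsf E_\lambda f$ is $1$-Lipschitz for $\rho$.
- **(E3)** If $f$ changes by at most $\delta$ and $\langle\cdot,\cdot\rangle$ by at most $\delta'$, both uniformly, then $\mathsf E_\lambda f$ changes by at most $\delta+\delta'$.

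**Lemma 3.1.** *If $f$ is bounded and $1$-Lipschitz with $\sup|f|\ge\alpha$, then some label $\lambda$ satisfies $\sup|\mathsf E_\lambda f|\ge\alpha/(16(T+1))$.*

*Proof.* Choose $\sigma$ with $M:=\sup_{Y_\sigma}|f|\ge\alpha$, and put $\eta=\alpha/(8(T+1))$. Suppose that $|\mathsf E_\lambda f|<\eta/2$ everywhere, for every label.

For $Y\subseteq Y_\sigma$, let $n(Y)$ be the largest size of a subset of $Y$ with pairwise distances at least $\alpha$. By (T1), $n(Y_\sigma)<2^T$.

We construct functions $\pi_0=0,\pi_1,\dots,\pi_T$ on $Y_\sigma$. Each $\pi_h$ will be a maximum of $h$ terms $(\langle P_a,Q\rangle-\theta)_+$ with $Q\in\mathcal P_{i-1}$ and $\theta\in\Theta$, and will satisfy
$$M_h:=\sup_{Y_\sigma}(|f|-\pi_h)\ge M-h\eta,\qquad n(Y_h)\le2^{-h}n(Y_\sigma),$$
where $Y_h=\{\mathbf P\in Y_\sigma:\pi_h(\mathbf P)\le\alpha/8\}$.

Let $\pi_h$ be given, with $h\le T$. Terms with $\theta=1$ vanish identically, so $\pi_h$ has the form $\pi(\cdot,\mathbf Q)$ for some label. Hence $\sup(f-\pi_h)$ and $\sup(-f-\pi_h)$ differ by less than $\eta$, and the larger of them is $M_h$. So there are $\mathbf P^+,\mathbf P^-\in Y_\sigma$ with
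$$\pm f(\mathbf P^\pm)-\pi_h(\mathbf P^\pm)>M_h-\eta\ge M-\alpha/8.\tag{3.2}$$
Since $|f|\le M$, both tuples lie in $Y_h$. In particular $Y_h\ne\emptyset$.

Now let $h<T$. By (3.2) we have $f(\mathbf P^+)-f(\mathbf P^-)\ge7\alpha/4$, and therefore $\rho(\mathbf P^+,\mathbf P^-)\ge7\alpha/4$. By (3.1) there are an index $a$ and $Q\in\mathcal P_{i-1}$ such that the numbers $c^\pm=\langle P_a^\pm,Q\rangle$ satisfy $c^+-c^-\ge7\alpha/4$.

Choose $\theta^-\in\Theta\cap[c^-,c^-+\alpha/8]$ and $\theta^+\in\Theta\cap[-c^+,-c^++\alpha/8]$. Consider the two terms
$$\big(\langle P_a,Q\rangle-\theta^-\big)_+\qquad\text{and}\qquad\big(\langle P_a,-Q\rangle-\theta^+\big)_+ .$$
The first vanishes at $\mathbf P^-$ and the second at $\mathbf P^+$. By (3.2), adjoining either term to $\pi_h$ gives $M_{h+1}\ge M_h-\eta$.

The two resulting candidates for $Y_{h+1}$ are subsets of $Y_h$. On the first $\langle P_a,Q\rangle\le c^-+\alpha/4$, and on the second $\langle P_a,Q\rangle\ge c^+-\alpha/4$. They are therefore at distance at least $\alpha$ from each other, so their values of $n(\cdot)$ add up to at most $n(Y_h)$. We adjoin the term that gives the smaller value.

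At the end $Y_T\neq\emptyset$ and $n(Y_T)<1$, a contradiction. ∎

### 3.3. The coordinates

**Proposition 3.2.** *Let $0<\varepsilon\le\frac12$ and $\mathsf L=\log(2/\varepsilon)$. There are a finite set $\Lambda$ with $\log|\Lambda|\le C\mathsf L^C$, a number $\alpha_0$ with $\varepsilon/(C\mathsf L^C)\le\alpha_0\le1$, and a continuous odd map $y\colon\mathcal N\to\mathbb R^\Lambda$ such that:*

1. *if $\|\nu\|_D\ge\varepsilon$, then $\|y(\nu)\|_\infty\ge\alpha_0$;*
2. *for $0<\delta\le\frac12$, the image $y(\mathcal N)$ is covered by $\exp\big(C\delta^{-\kappa}\log^3(2/\delta)\big)$ sup-norm balls of radius $\delta$.*

*Proof.* Put $t_m=1$ and $\alpha_m=\varepsilon$. For $i=m,\dots,1$, apply Section 3.2 with $(t,\alpha)=(t_i,\alpha_i)$. Call the resulting label set $\Lambda_i$, and put
$$t_{i-1}=T,\qquad\alpha_{i-1}=\frac{\alpha_i}{16(T+1)}.$$
There are only $m$ steps, so downward induction gives $t_i\le C\mathsf L^C$ and $\alpha_i\ge\varepsilon/(C\mathsf L^C)$. Since $|\Lambda_i|\le3^{t_i}(17t_i/\alpha_i)^{t_{i-1}}$, the set $\Lambda=\Lambda_1\times\dots\times\Lambda_m$ has the stated size.

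For a pair $(\nu,p)$ define
$$y_\lambda(\nu,p)=\mathsf E_{\lambda_1}\cdots\mathsf E_{\lambda_m}f_\nu .$$
This is a function on the one-point set $\mathcal P_0^{t_0}$, that is, a number. By (E3),
$$\|y(\nu,p)-y(\nu',p')\|_\infty\le\|\nu-\nu'\|_{2D}+m\,\|p-p'\|_{2D}.\tag{3.3}$$
Put $y(\nu)=y(\nu,|\nu|)$. This map is continuous by (3.3) and odd by (E1). Statement (1) follows from $m$ applications of Lemma 3.1, using (E2).

For (2), write $\nu=a^+q^+-a^-q^-$ and $|\nu|=a^+q^++a^-q^-$ with probability measures $q^\pm$. Put $\delta'=\delta/(3(m+1))$. Replace $q^\pm$ by the approximations from (T3) with accuracy $\delta'$, and round $a^\pm$ down to multiples of $\delta'$. This gives a pair $(\hat\nu,\hat p)$ supported on points $z_1,\dots,z_N$, where $N\le C\delta^{-\kappa}\log^2(2/\delta)$. By (3.3),
$$\|y(\nu)-y(\hat\nu,\hat p)\|_\infty\le\delta.$$
It remains to count the possible values of $y(\hat\nu,\hat p)$.

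The weights are determined by the rounded $a^\pm$ and the sizes of the two multisets. Given the weights, the definition of $y$ uses a polynomial $P$ only through the signs of $P(z_1),\dots,P(z_N)$ and the signs of its $m$ coefficients.

The set of these sign vectors, as $P$ ranges over $\mathcal P$, is the set of covectors of the following configuration in $\mathbb R^m$: the $N$ vectors $(\phi_1(z_b),\dots,\phi_m(z_b))$ together with the standard basis. The covectors are determined by the signs of the $m\times m$ determinants of the configuration [4, Ch. 3]. These determinants are at most $(N+m)^m$ polynomials of degree at most $mD$ in the $N\ell$ coordinates of the points. By (T2) they have at most $\exp(CN\log(2N))$ sign vectors, which proves (2). ∎

## 4. Triangle-free set systems of large index

Let $\mathcal F$ be a family of subsets of a finite set $V$. A *triangle* consists of $F_1,F_2,F_3\in\mathcal F$ and $v_1,v_2,v_3\in V$ such that $v_a\in F_b$ exactly when $a\ne b$. A triangle-free family shatters no three points. Let $K(\mathcal F)$ be the simplicial complex of all subsets of members of $\mathcal F$.

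Call $(V,\mathcal F,\tau)$ a *free system* if $\mathcal F$ is triangle-free and covers $V\neq\emptyset$, and $\tau$ is an involution of $V$ that permutes $\mathcal F$ and satisfies $F\cap\tau F=\emptyset$ for every $F\in\mathcal F$.

**Lemma 4.1.** *For every free system $(V,\mathcal F,\tau)$ there is a free system $(V',\mathcal F',\tau')$ such that $V\subseteq V'$, $\tau'$ extends $\tau$, and $K(\mathcal F)\subseteq K(\mathcal F')$, with the inclusion inducing zero on reduced integral homology.*

*Proof.* **Reflection.** For $v\in V$ and $x\subseteq\mathcal F$ put
$$[v,x]=\big(v,\{F\in x:v\notin F\}\big),\qquad G_x=\{[v,x]:v\in V\},\qquad W=\bigcup_xG_x .$$
Identify $v$ with $[v,\emptyset]$, so that $G_\emptyset=V$. By definition,
$$[v,x]=[v,x']\iff v\in F\text{ for all }F\in x\triangle x'.\tag{4.1}$$
In particular $G_x\cap V=\bigcap_{F\in x}F$ for $x\ne\emptyset$.

We claim that the family of all $G_x$, including $G_\emptyset$, is triangle-free. Suppose that $w_a\in G_{x_b}$ exactly when $a\ne b$, and let $v_a\in V$ be the first component of $w_a$. By (4.1), $v_1$ lies in every member of $x_2\triangle x_3$, and likewise for $v_2$ and $v_3$.

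Since $w_1\in G_{x_2}\setminus G_{x_1}$, some $F_1\in x_1\triangle x_2$ misses $v_1$. Then $F_1\notin x_2\triangle x_3$, and hence $F_1\in x_1\triangle x_3$. So $F_1$ contains both $v_2$ and $v_3$. In the same way we find $F_2$ and $F_3$, and obtain a triangle in $\mathcal F$. This proves the claim.

**Doubling.** Let $V'$ be the disjoint union of $W$ and a second copy of $W\setminus V$. Let $\tau'$ equal $\tau$ on $V$ and exchange the two copies of $W\setminus V$. Put
$$\mathcal F'=\{G_x,\ \tau'G_x\ :\ x\ne\emptyset\}.$$
Each $G_x\cap V$ with $x\neq\emptyset$ lies in a member of $\mathcal F$, so $G_x\cap\tau'G_x=\emptyset$. Also $F\subseteq G_{\{F\}}$. Hence $\mathcal F'$ covers $V'$, and $K(\mathcal F)\subseteq K(\mathcal F')$.

Suppose that sets $A_1,A_2,A_3\in\mathcal F'$ and points $v_1,v_2,v_3$ form a triangle. By the claim and by symmetry, we may assume that $A_1,A_2$ are of the form $G_x$ and $A_3$ is of the form $\tau'G_x$. Then $v_1,v_2\in W\cap\tau'W=V$. There are two cases.

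- If $v_3\notin V$, replacing $A_3$ by $G_\emptyset=V$ gives a triangle that contradicts the claim.
- If $v_3\in V$, use that each $A_b\cap V$ is an intersection of members of $\mathcal F$. One of these members misses $v_b$ and contains the other two points. This gives a triangle in $\mathcal F$.

So $(V',\mathcal F',\tau')$ is a free system.

**Homology.** The map $\iota_x\colon v\mapsto[v,x]$ embeds $K(\mathcal F)$ in the full simplex on $G_x$. By (4.1), the maps $\iota_x$ and $\iota_{x\triangle\{F\}}$ agree on $F$. Therefore $\sum_x(-1)^{|x|}\iota_x=0$ on simplicial chains. Every reduced cycle $z$ of $K(\mathcal F)$ thus satisfies
$$z=-\sum_{x\ne\emptyset}(-1)^{|x|}\iota_xz .$$
Each summand is a reduced cycle in a simplex of $K(\mathcal F')$, and hence a boundary. ∎

For a free system, let $\Sigma K(\mathcal F)$ be the join of $K(\mathcal F)$ with two new vertices $*^+,*^-$, which the involution exchanges.

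**Proposition 4.2.** *For every $n$ there are a free system $(V,\mathcal F,\tau)$ and an odd map $S^n\to\Sigma K(\mathcal F)$.*

*Proof.* Start with two singletons exchanged by $\tau$, and apply Lemma 4.1 repeatedly. The union $K_\infty$ of the resulting complexes is acyclic. Its suspension is acyclic and simply connected, hence contractible. So an odd map $S^n\to\Sigma K_\infty$ can be constructed one hemisphere at a time. By compactness, its image lies in the suspension of a finite stage. ∎

## 5. Proofs

### 5.1. Proof of Theorem 1.4

Take $\Lambda$, $\alpha_0$ and $y$ from Proposition 3.2, and let $B=\{\nu\in\mathcal N:\|\nu\|_D\ge\varepsilon\}$. Define $\beta$ and $\delta$ by
$$\sinh(\beta\alpha_0)=\sqrt{|\Lambda|},\qquad\delta=\frac1{4\beta}.$$
Then $\varepsilon/(C\mathsf L^C)\le\delta\le\frac12$. By Proposition 3.2(2) there is a finite symmetric set $Z\subseteq y(B)$ that is $\delta/4$-dense in $y(B)$ and satisfies $\log|Z|\le C\varepsilon^{-\kappa}\mathsf L^C$.

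For $z\in Z$ put $w(z)=(\sinh\beta z_\lambda)_{\lambda\in\Lambda}$. The map $w$ is odd, and Proposition 3.2(1) gives $|w(z)|^2\ge|\Lambda|$ for the Euclidean norm. If $\|z-z'\|_\infty\le\delta$, the mean value theorem gives
$$|w(z)-w(z')|^2\le\frac{e^{1/2}}{16}\sum_\lambda\cosh^2\beta z_\lambda=\frac{e^{1/2}}{16}\big(|w(z)|^2+|\Lambda|\big)\le\frac14|w(z)|^2 .$$
So the angle between $w(z)$ and $w(z')$ is at most $\pi/6$.

Let $r=\lceil10\log|Z|\rceil$. Take independent standard Gaussian vectors $\xi_1,\dots,\xi_r\in\mathbb R^\Lambda$ and put $\psi(z)=(\operatorname{sgn}(\xi_a\cdot w(z)))_{a\le r}$. For $z,z'$ as above, the coordinates of $\psi(z)$ and $\psi(z')$ agree independently, each with probability at least $5/6$. By Hoeffding's inequality, $\psi(z)\cdot\psi(z')\le0$ has probability at most $e^{-2r/9}<|Z|^{-2}$. We can therefore fix an odd map $\psi\colon Z\to\mathbb R^r$ such that
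$$\psi(z)\cdot\psi(z')>0\quad\text{whenever }\|z-z'\|_\infty\le\delta .$$

Define
$$\Phi(\nu)=\sum_{z\in Z}\big(\delta/2-\|y(\nu)-z\|_\infty\big)_+\,\psi(z).$$
This map is continuous and odd. If $\nu\in B$, at least one coefficient is positive, and the points $z$ with positive coefficients are pairwise within distance $\delta$. Hence $|\Phi(\nu)|^2>0$. ∎

### 5.2. Proof of Theorem 1.1

Take $\Phi$ from Theorem 1.4 with $D=s^2$ and accuracy $\varepsilon'=2^{-k-s-1}\varepsilon$. If $C(\ell,s)$ is large enough, then $d\ge\ell+(2^k-1)j(r+1)$.

Let $\gamma_t$ be the centered Gaussian measure on $\mathbb R^\ell$ with covariance $t\cdot\mathrm{id}$. The families $u\mapsto\mu_i^u*\gamma_t$ satisfy (2.1). Their densities depend pointwise continuously on $u$, so by Scheffé's lemma the families are continuous in total variation. Theorem 2.1 gives $u_t\in\mathcal C$ at which the smoothed masses are equiparted, and at which their components satisfy $\|\nu_{i,\omega}\|_{s^2}<\varepsilon'$ for all $\omega\ne1$.

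Let $R$ be a Boolean combination of at most $s$ sets $\{P_a>0\}$ with $P_a\neq0$ and $\deg P_a\le s$. Expanding the Boolean function in characters gives, Lebesgue almost everywhere,
$$\mathbf 1_R=\sum_Ic_I\operatorname{sgn}\prod_{a\in I}P_a,\qquad|c_I|\le1 .$$
The components $\nu_{i,\omega}$ are absolutely continuous, so $|\nu_{i,\omega}(R)|\le2^s\varepsilon'$. By (2.2),
$$\big|(\mu_i^{u_t}*\gamma_t)(R)-(\mu_i^{u_t}*\gamma_t)(gR)\big|\le2^{k+1}2^s\varepsilon'=\varepsilon .$$

Let $t\to0$ along a sequence for which $u_t\to u$. Then $\mu_i^{u_t}*\gamma_t\to\mu_i^u$ weakly. The measures of sets with $\mu_i^u$-null boundary converge, and the orthants are among these sets. Both conclusions follow for $L=u(\mathbb R^\ell)$. ∎

### 5.3. Proof of Theorem 1.2

Here all constants depend only on $\ell$. Put $N=\lfloor\varepsilon^{-\kappa}/\log(1/\varepsilon)\rfloor$. For small $c$ the hypothesis gives
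$$d\log(2jN)\le6c\,jN.\tag{5.1}$$

**The assignments.** Let $x_{i,a}\in\mathbb R^d$, for $i\le j$ and $a\le N$, be independent standard Gaussian vectors. Let $h(z)=z/\sqrt{1+|z|^2}$. This map is $1$-Lipschitz, commutes with linear isometries, and takes values in the unit ball.

Let $\mu_i^L$ be the average of the uniform probability measures on the $N$ balls in $L$ of radius $r_0$ with centers $h(\operatorname{pr}_Lx_{i,a})$. The radius $r_0\le1$ is chosen at the end. In the coordinates of an embedding $u$, the centers are $z_{i,a}=h(u^{\mathsf T}x_{i,a})$. It suffices to treat the reflection $g$ in the first coordinate, for all $u$.

**Many centers are isolated.** Put $\theta=c_1N^{-1/\ell}$ and fix $u$. The points $z_{i,a}$ are independent and have a bounded density. Call $(i,a)$ *crowded* if $z_{i,a}$ is within distance $4\theta$ of $gz_{i,a}$, or of $z_{i,b}$ or $gz_{i,b}$ for some $b<a$.

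Given the earlier points, this event has probability at most $q=C(\theta+N\theta^\ell)$. Choose $c_1$ so small that $2q^{1/4}\le e^{-1}$. Then the probability that at least $jN/4$ pairs are crowded is at most $2^{jN}q^{jN/4}\le e^{-jN}$.

By Markov's inequality, with probability at least $3/4$ all $|x_{i,a}|$ are at most $K=2\sqrt{djN}$. The embeddings $u$ have a $\theta/(2K)$-net in the operator norm of size at most $(CK/\theta)^{\ell d}$. By (5.1) this is at most $e^{jN/2}$ when $c$ is small. So we can fix the $x_{i,a}$ such that all have norm at most $K$, and every member of the net has fewer than $jN/4$ crowded pairs.

For a member of the net, choose $i$ with fewer than $N/4$ crowded pairs. The uncrowded centers of this group and their mirror images are pairwise more than $4\theta$ apart. So each crowded center is within $2\theta$ of at most one of them. Hence at least $N/2$ centers are more than $2\theta$ away from all the other $2N-1$ centers and mirror images of the group.

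Passing from the net to an arbitrary $u$ moves each point by at most $\theta/2$. Thus for every $u$ there is an $i$ for which at least $N/2$ atoms of
$$\nu=\frac1N\sum_a\big(\delta_{z_{i,a}}-\delta_{gz_{i,a}}\big)$$
are more than $\theta$ away from all other atoms.

**The energy estimate.** For a signed measure $\nu$ of total mass zero, supported in the ball of radius $2$, put
$$I(\nu)=-\iint|z-z'|\,d\nu\,d\nu=\frac1{\sqrt\pi}\int_0^\infty\iint e^{-|z-z'|^2/t^2}\,d\nu\,d\nu\,dt .$$
Let $R=\{z:v\cdot z>b\}$ be a random half-space, with $v$ uniform on the unit sphere and $b$ uniform in $[-2,2]$. It separates two points of the ball with probability proportional to their distance. Moreover,
$$\nu(R)^2=-\tfrac12\iint(\mathbf 1_R(z)-\mathbf 1_R(z'))^2\,d\nu\, d\nu.$$
Hence the mean of $\nu(R)^2$ is a positive constant times $I(\nu)$.

The Gaussian kernel is positive semidefinite. So the inner double integral in $I(\nu)$ is nonnegative for every $t$, and so is its part coming from pairs of non-isolated atoms. For the atomic measure above and $t\le\theta/\sqrt{\log(16N)}$, the inner integral is therefore at least
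$$N^{-2}\big(N/2-4N^2e^{-\theta^2/t^2}\big)\ge\frac1{4N}.$$
It follows that $I(\nu)\ge\theta/\big(4N\sqrt{\pi\log(16N)}\big)$.

Replacing the atoms by balls changes $I(\nu)$ by at most $8r_0$. We choose $r_0$ so small that half of the lower bound survives. Then some half-space satisfies
$$|\mu_i^u(R)-\mu_i^u(gR)|\ge c_2N^{-1/\kappa}(\log16N)^{-1/4}\ge c_3\,\varepsilon\log^{1/4}(1/\varepsilon),$$
where we used $1/\kappa=\frac12+\frac1{2\ell}$. The right side exceeds $\varepsilon$ when $c$ is small. ∎

### 5.4. Proof of Theorem 1.5

For each $d$, Proposition 4.2 gives a free system $(V_d,\mathcal F_d,\tau)$ and an odd map $f\colon S^{d-1}\to\Sigma K(\mathcal F_d)$. Assign an open unit interval $I_v\subseteq\mathbb R$ to each vertex $v$ of each of these suspensions, so that all the intervals are disjoint and $I_{\tau v}=-I_v$. Let $\mathcal R$ consist of the sets
$$\bigcup_{v\in F\cup\{*\}}I_v,\qquad d\ge1,\quad F\in\mathcal F_d,\quad *\in\{*^+,*^-\}.$$

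A set shattered by $\mathcal R$ lies in one member, so it involves a single $d$ and at most one of the two poles. It has at most one point in each interval. It meets at most two intervals $I_v$ with $v\in V_d$, because $\mathcal F_d$ is triangle-free. So $\mathcal R$ has VC dimension at most $3$.

Let $f_v(u)$ be the barycentric coordinates of $f(u)$. Let $\mu^u$ be the measure on $\mathbb R$ with density $\sum_vf_v(u)\mathbf 1_{I_v}$. Since $f$ is odd, $\mu^{-u}(A)=\mu^u(-A)$. So these measures define a mass assignment on $G_1(\mathbb R^d)$.

The point $f(u)$ lies in a simplex $F\cup\{*\}$. The corresponding $R\in\mathcal R$ carries all of $\mu^u$ and is disjoint from $-R$. ∎

### 5.5. Proof of Theorem 1.6

Take a free system $(V,\mathcal F,\tau)$ with an odd map $S^{n+1}\to\Sigma K(\mathcal F)$. Choose a set $X\subseteq V$ containing one point from each $\tau$-orbit. Identify $V$ with $X\times\{\pm1\}$ by $x\leftrightarrow(x,+1)$ and $\tau x\leftrightarrow(x,-1)$. For $F\in\mathcal F$ define a total function on $X$ by
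$$h_F(x)=\begin{cases}-1,&\tau x\in F,\\+1,&\text{otherwise.}\end{cases}$$

The class $\mathcal H=\{h_F:F\in\mathcal F\}$ is a copy of the trace of $\mathcal F$ on $\tau X$, so its VC dimension is at most $2$. Since $F\cap\tau F=\emptyset$, the graph of $h_F$ contains $F$. Hence the sign complex of $\mathcal H$ contains $K(\mathcal F)$.

An odd map $K(\mathcal F)\to S^q$ suspends to an odd map $\Sigma K(\mathcal F)\to S^{q+1}$, and so gives an odd map $S^{n+1}\to S^{q+1}$. By the Borsuk–Ulam theorem $q\ge n$. Thus $\mathcal H$ has index at least $n$.

Finally, add one new point to $X$ and extend every $h_F$ to it in both ways. The new class has VC dimension at most $3$. Every simplex of $\Sigma K(\mathcal F)$ lies in the graph of one of its members, and $\Sigma K(\mathcal F)$ is invariant under the involution. So the new class has spherical dimension at least $n+1$. ∎
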